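\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Q}{\mathrm{Q}}
\newcommand{\SR}{\mathrm{SR}}
\newcommand{\AQ}{\widetilde{\mathrm{Q}}}
\newcommand{\ASR}{\widetilde{\mathrm{SR}}}

\title{A Short Proof of the Discreteness of\\ Asymptotic Tensor Ranks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The asymptotic subrank and the asymptotic slice rank record how fast the subrank and the slice rank of a tensor grow under Kronecker powers. Bri\"et, Christandl, Leigh, Shpilka and Zuiddam proved a general discreteness theorem for such parameters on order-three tensors. It implies that neither parameter has an accumulation point over a finite set of coefficients, and that the asymptotic slice rank has none over the complex numbers.

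We prove the general theorem in about two pages, using linear algebra over the given field and elementary counting. The proof rests on one bound: if all dimensions of a concise tensor are at least $c$ and one of them exceeds $2c^{2c+2}$, then the asymptotic subrank is at least~$c$. We write down the required diagonals explicitly.

The same lemmas recover both lower bounds on which the original proof was built. They also place the optimal threshold in the theorem on narrow tensors between $(c-1)^{c-1}$ and $c^{c+2}$, for every $c\geq3$.
\end{abstract}

\section{Introduction}

Many questions about a tensor $T$ concern its large Kronecker powers $T^{\boxtimes m}$. The growth rate of the largest diagonal that can be extracted from these powers is the asymptotic subrank. It arose in the study of matrix multiplication \cite{Str88}, and in quantum information it describes the distillation of GHZ states \cite{VC15}. The growth rate of the slice rank is the quantity behind the upper bound on cap sets \cite{Tao16,ST16}.

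These rates need not be integers. For the $W$-tensor, for example, both equal $3/2^{2/3}\approx1.89$. One may therefore ask whether their values can accumulate. Bri\"et, Christandl, Leigh, Shpilka and Zuiddam \cite{BCLSZ} showed that for order-three tensors they cannot, as long as each single format contributes finitely many values. The purpose of this paper is to give a much shorter proof of that theorem.

\subsubsection*{Earlier work on discreteness}

The first results concerned the smallest values. Strassen \cite{Str88} found a gap above $1$. The gaps at the bottom of the range were then sharpened and extended by Costa and Dalai \cite{CD21}, by Christandl, Gesmundo and Zuiddam \cite{CGZ23}, and by Gesmundo and Zuiddam \cite{GZ}. Over finite fields, Blatter, Draisma and Rupniewski \cite{BDR} excluded accumulation from above for every restriction-monotone parameter. The theorem of \cite{BCLSZ} excludes accumulation from both sides.

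Since then, Christandl, Hoeberechts, Nieuwboer, Vrana and Zuiddam \cite{CHNVZ} have excluded accumulation from above for the asymptotic rank and for each spectral point, also over infinite fields. Chen and Ye \cite{CY} bounded the slice rank of an order-three tensor quadratically in its subrank. Sakabe, Do\u{g}an and Walter \cite{SDW} expressed the complex asymptotic slice rank in terms of supports, and Alman, Li and Pratt \cite{ALP} determined the edges of the asymptotic spectrum over every field. We know of no proof of the general discreteness theorem besides the original one, so we compare our argument with that.

\subsubsection*{New results}

\begin{itemize}
\item We reprove the general discreteness theorem of \cite{BCLSZ}, with the same hypotheses and the same conclusion. The proof consists of three short lemmas and is self-contained.
\item We derive from these lemmas the cube-root bound and the narrow-tensor theorem of \cite{BCLSZ}. For the latter we obtain a threshold that is optimal up to a factor $O(c^3)$.
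\end{itemize}

\subsection{The discreteness theorems}

All tensors have order three. We write $\AQ$ for the asymptotic subrank and $\ASR$ for the asymptotic slice rank; definitions are in Section~\ref{sec:prelim} and, for tight and oblique tensors, in Section~\ref{sec:appl}.

\begin{theorem}[{\cite[Theorem 4.2]{BCLSZ}}]\label{th:appl}
Let $\FF$ be a field. None of the following sets has an accumulation point:
\begin{enumerate}[\upshape(a)]
\item the values of $\AQ$, or of $\ASR$, on tensors with coefficients in a fixed finite subset of $\FF$;
\item the values of $\ASR$ on tensors over $\CC$;
\item the values of $\AQ$, or of $\ASR$, on tight tensors over $\FF$;
\item the values of $\ASR$ on oblique tensors over $\FF$.
\end{enumerate}
\end{theorem}

All four statements are instances of the general theorem.

\begin{theorem}[{\cite[Theorem 4.1]{BCLSZ}}]\label{th:general}
Let $\mathcal C$ be a class of tensors over a field $\FF$ in which every member is equivalent to a concise member. Suppose that $f:\mathcal C\to\RR_{\geq0}$ satisfies:
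\begin{enumerate}[\upshape(i)]
\item equivalent members of $\mathcal C$ have the same value;
\item $f\geq\AQ$ on $\mathcal C$;
\item in each format, the members of $\mathcal C$ have only finitely many values;
\item $f(T)\leq\min_\ell n_\ell$ whenever $T\in\mathcal C$ has format $(n_1,n_2,n_3)$.
\end{enumerate}
Then $f(\mathcal C)$ has no accumulation point.
\end{theorem}

\subsection{One lower bound on asymptotic subrank}

Theorem~\ref{th:general} follows in a few lines from the next bound.

\begin{theorem}\label{th:bound}
Let $c\geq1$ be an integer and let $T$ be a concise tensor of format $(n_1,n_2,n_3)$ over any field. If $\min_\ell n_\ell\geq c$ and $\max_\ell n_\ell>2c^{2c+2}$, then $\AQ(T)\geq c$.
\end{theorem}

Here is the idea. A large concise tensor has a slice of large rank (Lemma~\ref{lem:slice}). We view the tensor as a bilinear map, and use this slice to produce one nonzero value in many ways that do not interfere with each other (Lemma~\ref{lem:repeat}). The choice among these ways is then a label that leaves the value unchanged. In a Kronecker power, the positions that carry the repeated value have enough labels to record the contents of all other positions. This removes every off-diagonal term (Lemma~\ref{lem:label}).

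\subsubsection*{Relation to the original proof}

The proof in \cite{BCLSZ} uses two separate bounds. The first treats formats in which all dimensions are large. It relies on two theorems of Strassen: the invariance of $\AQ$ under field extension and, for the exponent $1/3$, the value of $\AQ$ on matrix multiplication tensors. The second treats narrow formats. It takes more than a dozen lemmas on the min-rank of matrix spaces, covering simultaneous diagonalization, the passage from max-rank to min-rank, super-multiplicativity, and the passage from min-rank to subrank. Our proof needs neither of Strassen's theorems, does not use min-rank, and treats all formats together.

Several of its ingredients have precedents. The plan of forcing $\AQ$ upwards outside finitely many formats is due to \cite{BCLSZ}. So is the inequality in Lemma~\ref{lem:slice}, which they prove without the factor~$2$ over large enough fields. They also clear rows and columns greedily, and they use words in which a slice of large rank fills a constant fraction of the positions. Labelling terms by means of an identity matrix is the familiar use of shared EPR pairs in teleportation (compare \cite{VC15}), and keeping the largest type class of a power is standard since Sch\"onhage \cite{Sch81}. What we add is the repeated value of Lemma~\ref{lem:repeat} and its use as a supply of labels, which together replace the min-rank theory.

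\subsection{Tensor preliminaries}\label{sec:prelim}

\paragraph{Restriction and conciseness.}
Write $[n]=\{1,\dots,n\}$. A tensor of \emph{format} $(n_1,n_2,n_3)$ is an element $T\in\FF^{n_1}\otimes\FF^{n_2}\otimes\FF^{n_3}$. Its \emph{restrictions} are the tensors $(L_1\otimes L_2\otimes L_3)T$ with $L_\ell$ linear. Two tensors are \emph{equivalent} if each is a restriction of the other. The $\ell$th \emph{flattening} of $T$ is the matrix with rows indexed by leg $\ell$ and columns indexed by the other two legs. The tensor is \emph{concise} if this matrix has rank $n_\ell$ for each $\ell$. We allow dimensions equal to zero, so that the zero tensor has a concise form.

\paragraph{Subrank and slice rank.}
The \emph{subrank} $\Q(T)$ is the largest $k$ for which $\sum_{i=1}^k e_i\otimes e_i\otimes e_i$ is a restriction of $T$. The \emph{slice rank} $\SR(T)$ is the least number of tensors, each having a flattening of rank one, that sum to $T$. We put
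\[
\AQ(T)=\lim_{m\to\infty}\Q(T^{\boxtimes m})^{1/m},\qquad
\ASR(T)=\liminf_{m\to\infty}\SR(T^{\boxtimes m})^{1/m}.
\]
The limit exists because $\Q$ is super-multiplicative. These parameters are monotone under restriction and do not change when the legs are permuted.

\paragraph{Bilinear maps and slices.}
With $U=\FF^{n_1}$, $V=\FF^{n_2}$ and $W=\FF^{n_3}$, we regard $T$ as the bilinear map
\[
T:U\times V\to W,\qquad T(u,v)=\sum_{i,j,k}T_{ijk}\,u_iv_j\,e_k .
\]
If $T$ is concise, then its values span $W$. The Kronecker product is given by
\[
(T\boxtimes S)(u\otimes u',v\otimes v')=T(u,v)\otimes S(u',v').
\]
The \emph{$1$-slices} of $T$ are the linear maps $T(u,\cdot)$ for $u\in U$, the \emph{$2$-slices} are the linear maps $T(\cdot,v)$ for $v\in V$, and the \emph{$3$-slices} are the bilinear forms $\lambda\circ T$ for $\lambda\in W^*$. We denote by $\Q_\ell(T)$ the largest rank of an $\ell$-slice.

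\section{Max-rank of slices}

We first show that a large concise tensor has a slice of large rank. This is a version of \cite[Theorem 2.1]{BCLSZ} that holds over every field.

\begin{lemma}\label{lem:slice}
If the values of $T:U\times V\to W$ span $W$, then $\dim W\leq2\,\Q_1(T)\,\Q_2(T)$.
\end{lemma}

\begin{proof}
Choose $u_1,\dots,u_k$ so that the spaces $W_i=T(u_1,V)+\dots+T(u_i,V)$ form a chain
\[
0=W_0\subsetneq W_1\subsetneq\dots\subsetneq W_k=W.
\]
Then $\dim W\leq k\,\Q_1(T)$. Each $V_i=\{v:T(u_i,v)\in W_{i-1}\}$ is a proper subspace of $V$, so it misses some standard basis vector $e$. It cannot contain both $v$ and $v+e$, so it contains at most half of $\{0,1\}^{n_2}$. By averaging, some $v$ lies outside $V_i$ for at least $k/2$ indices $i$. For these indices $T(u_i,v)\in W_i\setminus W_{i-1}$, so these vectors are linearly independent. Hence $\Q_2(T)\geq k/2$.
\end{proof}

\section{Orthogonal pairs and the lower bound on asymptotic subrank}

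In this section we turn a slice of large rank into large diagonals in the powers of the tensor, and deduce Theorem~\ref{th:bound}.

\begin{proposition}\label{prop:main}
Let $c\geq2$ be an integer. Suppose that the values of $T:U\times V\to W$ span $W$, that $\dim W\geq c$, and that $\Q_3(T)>c^{c+1}$. Then $\AQ(T)\geq c$.
\end{proposition}

A \emph{pair} is an element $p=(u,v)$ of $U\times V$, and its \emph{value} is $T(p)=T(u,v)$. We call the pairs $(u,v)$ and $(u',v')$ \emph{orthogonal} if
\[
T(u,v')=T(u',v)=0.
\]
A \emph{diagonal} is a set of mutually orthogonal pairs whose values are linearly independent. A diagonal of size $k$ shows that $\Q(T)\geq k$: restrict the two arguments to the vectors in its pairs, and send the $k$ values to $e_1,\dots,e_k$.

\subsection{From large max-rank to a repeated value}

\begin{lemma}\label{lem:repeat}
Let $r,c\geq1$ be integers. Suppose that the values of $T:U\times V\to W$ span $W$, that $\dim W=c$, and that $\Q_3(T)>2rc^2$. Then there are a basis $w_0,\dots,w_{c-1}$ of $W$ and pairs $p_1,\dots,p_r,q_1,\dots,q_{c-1}$ such that
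\begin{enumerate}[\upshape(a)]
\item $T(p_j)=w_0$ for every $j$, and $T(q_k)=w_k$ for every $k$;
\item every $p_j$ is orthogonal to all the other pairs in the list.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $P_0$ be a set of $c$ pairs whose values form a basis of $W$. For $j=1,\dots,r$ in turn, let $P_j$ be an inclusion-maximal diagonal among the pairs that are orthogonal to all of $P_0\cup\dots\cup P_{j-1}$. Each $P_j$ has at most $c$ elements.

We claim that $P_r$ is nonempty. For $(u,v)$ to be orthogonal to the at most $rc$ pairs in $P_0\cup\dots\cup P_{r-1}$, we impose at most $rc^2$ linear conditions on $u$ and at most $rc^2$ on $v$. This lowers the rank of a bilinear form by at most $2rc^2<\Q_3(T)$. So some such pair has a nonzero value, which proves the claim.

Pick $p_r\in P_r$ and put $w_0=T(p_r)\neq0$. Let $1\leq j<r$ and write $P_j=\{(u_s,v_s)\}_s$. The pair $p_r$ is orthogonal to all of $P_0\cup\dots\cup P_j$, so the maximality of $P_j$ gives $w_0=\sum_s a_sT(u_s,v_s)$ for some scalars $a_s$. Define
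\[
p_j=\Bigl(\sum_s a_su_s,\ \sum_s v_s\Bigr).
\]
The cross terms vanish, so $T(p_j)=w_0$. By bilinearity, $p_1,\dots,p_r$ are orthogonal to each other and to all of $P_0$. Finally, choose $q_1,\dots,q_{c-1}\in P_0$ whose values extend $w_0$ to a basis.
\end{proof}

\subsection{From a repeated value to large diagonals}

The pairs $q_k$ need not be orthogonal to each other. In a power of $T$, the pairs $p_j$ make up for this.

\begin{lemma}\label{lem:label}
Let $c\geq2$ and $r=(c-1)^{c-1}$. If $T$ satisfies the conclusion of Lemma~\ref{lem:repeat}, then for every $m\geq1$,
\[
\Q(T^{\boxtimes cm})\geq\binom{cm}{m}(c-1)^{(c-1)m}\geq\frac{c^{cm}}{cm+1}.
\]
In particular, $\AQ(T)\geq c$.
\end{lemma}

\begin{proof}
A sequence of $cm$ pairs $(u_i,v_i)$ for $T$ gives the pair $(\bigotimes_i u_i,\bigotimes_i v_i)$ for $T^{\boxtimes cm}$. Two sequences give orthogonal pairs as soon as their entries in one position are orthogonal.

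Rename $p_1,\dots,p_r$ as $p_b$ with $b\in[c-1]^{c-1}$. Let $z\in\{0,\dots,c-1\}^{cm}$ be a word with exactly $m$ zeros. Read its $(c-1)m$ nonzero letters from left to right and cut them into blocks $b_1,\dots,b_m$ of length $c-1$. Now replace each nonzero letter $k$ by $q_k$, and replace the $j$th zero by $p_{b_j}$. For example, if $c=3$ and $m=2$, then
\[
(1,0,2,2,0,1)\ \longmapsto\ (q_1,\,p_{12},\,q_2,\,q_2,\,p_{21},\,q_1).
\]
The resulting pair for $T^{\boxtimes cm}$ has value $w_{z_1}\otimes\dots\otimes w_{z_{cm}}$. These values are linearly independent as $z$ varies.

Consider two different words. If their zeros are not in the same positions, then in some position a pair $p_b$ faces a pair $q_k$. If their zeros are in the same positions, then for some $j$ their $j$th blocks $b$ and $b'$ differ, and $p_b$ faces $p_{b'}$ at the $j$th zero. In both cases the two sequences are orthogonal in that position. We have thus built a diagonal with one element for each word, which is the first inequality.

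For the second, write $c^{cm}=\sum_{i=0}^{cm}t_i$ with $t_i=\binom{cm}{i}(c-1)^{cm-i}$. The ratio $t_{i+1}/t_i=\frac{cm-i}{(i+1)(c-1)}$ is at least $1$ exactly when $i<m$. So $t_m$ is the largest of the $cm+1$ terms.
\end{proof}

\subsection{Combining the lemmas}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
Let $\lambda\circ T$ have rank greater than $c^{c+1}$, and choose a subspace $K\subseteq\ker\lambda$ with $\dim W/K=c$. The induced map $U\times V\to W/K$ is a restriction of $T$. Its values span $W/K$, and it still has $\lambda\circ T$ as a $3$-slice. Since $(1+\frac1{c-1})^{c-1}\geq2$, we have $c^{c+1}\geq2rc^2$ for $r=(c-1)^{c-1}$. So Lemmas~\ref{lem:repeat} and~\ref{lem:label} apply to the induced map.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:bound}]
The case $c=1$ holds because $T\neq0$. Let $c\geq2$. Lemma~\ref{lem:slice}, with a leg of largest dimension in the role of $W$, gives a slice of rank greater than $c^{c+1}$. Permute the legs so that it becomes a $3$-slice, and apply Proposition~\ref{prop:main}.
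\end{proof}

\section{Discreteness}

We now deduce the general theorem, and then check its hypotheses in the four settings of Theorem~\ref{th:appl}.

\subsection{The general theorem}

\begin{proof}[Proof of Theorem~\ref{th:general}]
Fix an integer $c\geq1$ and suppose that $c-1<f(T)<c$. By (i) we may take $T\in\mathcal C$ to be concise. All its dimensions are at least $c$ by (iv), while $\AQ(T)<c$ by (ii). By Theorem~\ref{th:bound}, all its dimensions are at most $2c^{2c+2}$. This leaves finitely many formats, so by (iii) the function $f$ has finitely many values in $(c-1,c)$. Hence it has finitely many values in every bounded interval.
\end{proof}

\subsection{Applications to subrank and slice rank}\label{sec:appl}

The \emph{support} of $T$ is $\{(i,j,k):T_{ijk}\neq0\}$. A support is \emph{tight} if there are injections $\alpha_\ell:[n_\ell]\to\ZZ$ with $\alpha_1(i)+\alpha_2(j)+\alpha_3(k)=0$ on it. A tensor is \emph{tight} if its support is tight in some bases, and \emph{oblique} if in some bases its support is an antichain for the product order. A tight tensor is oblique, as one sees by ordering the bases so that the $\alpha_\ell$ increase.

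Parts (b)--(d) of Theorem~\ref{th:appl} require finiteness within a single format. This was known before \cite{BCLSZ}, and we take it from the same sources as they do. Let $H$ be the Shannon entropy in bits. For a nonempty support $\Phi$, put $h(\Phi)=\max_P\min_\ell2^{H(P_\ell)}$, where $P$ runs over the probability distributions on $\Phi$ and $P_1,P_2,P_3$ are the marginals of $P$. The following hold for nonzero $T$.
\begin{enumerate}[(F1)]
\item Over $\CC$,
\[
\ASR(T)=\min_\theta\ \max_{(x_1,x_2,x_3)\in\Delta(T)}2^{\sum_\ell\theta_\ell H(x_\ell)},
\]
where $\theta$ runs over the probability vectors in $\RR^3$ and $\Delta(T)$ is the moment polytope of $T$ \cite[Corollary 5.7]{CVZ23}. Each format has only finitely many moment polytopes \cite[Theorem 2]{WDGC13}.
\item If $T$ has tight support $\Phi$, then $\AQ(T)=h(\Phi)$ \cite[Section 5]{Str91}.
\item If the support $\Phi$ of $T$ is an antichain, then $\ASR(T)=h(\Phi)$ \cite[Propositions 4 and 6]{ST16}.
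\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{th:appl}]
If a tensor is not concise, then some coordinate slice is a linear combination of the coordinate slices parallel to it, and deleting it gives an equivalent tensor. Repeating this leads to a concise tensor. Deletion introduces no new coefficients, and it preserves tight supports and antichain supports. So each of the four classes is of the kind required in Theorem~\ref{th:general}.

Condition (i) follows from monotonicity under restriction. Conditions (ii) and (iv) follow by applying $\Q\leq\SR\leq\min_\ell n_\ell$ \cite{Tao16} to Kronecker powers. Condition (iii) holds in (a) because each format contains finitely many tensors of the class. It holds in (b) by (F1). It holds in (c) and (d) by (F2) and (F3), because each format has finitely many supports.
\end{proof}

\section{Narrow tensors and the cube-root bound}

The proof of discreteness is complete. The two lower bounds used in \cite{BCLSZ} are also of interest in themselves, and this section derives them from the lemmas above.

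\subsection{A nearly optimal threshold for narrow tensors}

The next statement is \cite[Theorem 1.10]{BCLSZ} with an explicit threshold. Following the constants through the original proof gives $3^{c-1}c^{4c+2}$ in place of $c^{c+2}$.

\begin{corollary}\label{cor:narrow}
Let $c\geq2$ and let $T$ be concise of format $(n_1,n_2,c)$ with $\max\{n_1,n_2\}>c^{c+2}$. Then $\AQ(T)=c$.
\end{corollary}

\begin{proof}
Say $n_1>c^{c+2}$. The first flattening has rank $n_1$ and consists of the $c$ coordinate $3$-slices placed side by side. One of them therefore has rank greater than $c^{c+1}$, and Proposition~\ref{prop:main} gives $\AQ(T)\geq c$. The reverse inequality holds because the third dimension is $c$.
\end{proof}

\begin{example}
Let $c\geq3$ and $r=(c-1)^{c-1}-1$. Consider $T=A+B$, where
\[
A=\sum_{i=1}^r e_i\otimes e_i\otimes e_c,\qquad
B=\sum_{k=1}^{c-1}e_{r+k}\otimes e_{r+1}\otimes e_k .
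\]
This tensor is concise of format $(r+c-1,r+1,c)$. Expand $T^{\boxtimes m}$. A term with $i$ factors $A$ has second flattening rank $r^i$ and third flattening rank $(c-1)^{m-i}$. The usual slice rank count therefore gives, for every $t\in[0,1]$,
\[
\SR(T^{\boxtimes m})\leq\sum_{i=0}^m\binom mi\min\{r^i,(c-1)^{m-i}\}\leq\bigl(r^t+(c-1)^{1-t}\bigr)^m .
\]
At $t=0$ the function $r^t+(c-1)^{1-t}$ has value $c$ and derivative $\ln r-(c-1)\ln(c-1)<0$. Hence $\AQ(T)\leq\ASR(T)<c$.

So the threshold in Corollary~\ref{cor:narrow} cannot be taken below $(c-1)^{c-1}$, and $c^{c+2}$ is optimal up to a factor $O(c^3)$. Moreover, the pairs $p_i=(e_i,e_i)$ and $q_k=(e_{r+k},e_{r+1})$ satisfy the conclusion of Lemma~\ref{lem:repeat}. The number $(c-1)^{c-1}$ in Lemma~\ref{lem:label} is thus exactly optimal.
\end{example}

\subsection{The cube-root bound}

\begin{corollary}[{\cite[Theorem 1.8]{BCLSZ}}]
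Let $T$ be concise with smallest dimension $n$. Then $\AQ(T)\geq n^{1/3}$.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:slice}, after permuting the legs, $T$ has a $3$-slice $\beta$ of rank at least $\sqrt{n/2}$. The bilinear form $\beta^{\boxtimes2}$ has rank at least $k=\lceil n/2\rceil$, so it has mutually orthogonal pairs $p_1,\dots,p_k$ of value $1$. Choose pairs $q_1,\dots,q_k$ for $T$ with linearly independent values. The componentwise products $p_i\otimes q_i$ form a diagonal for $\beta^{\boxtimes2}\boxtimes T$, which is a restriction of $T^{\boxtimes3}$. Hence $\Q(T^{\boxtimes3})\geq n/2$. Applying this to the concise tensor $T^{\boxtimes m}$ gives $\Q(T^{\boxtimes3m})\geq n^m/2$, and we let $m\to\infty$.
\end{proof}

\end{document}
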